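\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sG}{\mathscr{G}}

\begin{document}

\title{When Is It Optimal to Decode the Interference\\ or to Treat It as Noise?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the capacity region of the $M$-user Gaussian interference channel is achieved by Gaussian codebooks, with each interfering user either decoded or treated as noise. We answer this question for all powers and almost all channel gains. The method is optimal if and only if all links are strong and the two-user strong interference bounds already allow every receiver to decode every message. Hence, generically, there is no strong interference regime with an essential constraint on three or more users. To prove necessity, we let two interfering users draw part of their signals from a common dictionary, which gives a strict gain at every signal-to-noise ratio. We also show that Gaussian Han--Kobayashi coding, with any number of layers and with time sharing, is strictly suboptimal as soon as one receiver has two weak interferers with nondegenerate gains, and we determine exactly when it is optimal for the symmetric channel. In the opposite direction, we prove an $M$-user version of Costa's corner point conjecture. For an open set of channels, it follows that exactly $(M-1)!$ of the Han--Kobayashi rate vectors that give the first user its full capacity cannot be improved.
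\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{ecoding} the interference is optimal for the two-user Gaussian Interference Channel (IC) whenever both cross links are at least as strong as the direct links \cite{Sato,HK}. For $M$ users, Motahari and Khandani \cite{MK} studied the region $\sC_o$ obtained when each transmitter uses one Gaussian codebook and each receiver decodes a subset of the users, with the others treated as noise. No better region is possible with Gaussian point-to-point codebooks \cite{BET}. Two questions about arbitrary codes were raised in \cite{MK}. The first is to find the $M$-user counterpart of strong interference; it is also among the open problems in \cite[Ch.~6]{EK}. The second is whether the points obtained by maximizing the rates one after another are optimal.

Several sufficient conditions are known for the first question. Chaaban and Sezgin \cite{CS} found the capacity region of three-user channels in which each receiver has one strong and one very strong interferer. Their converse uses only two-user bounds. Farsani \cite{Farsani} obtained regimes with constraints on three or more users, but in the Gaussian case his conditions require certain gains to be proportional. On the other side, structured codes can beat Gaussian codebooks by aligning the interference \cite{Sridharan,BPT,OEN,Real}. The gains in these works appear when the received powers are sufficiently large. This leaves room for a strong interference regime at low or moderate powers, and to our knowledge no necessary and sufficient condition was known.

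Our main result, Theorem~\ref{th:main}, is such a condition. For all powers and almost all gains, $\sC_o$ is the capacity region if and only if all links are strong and the two-user bounds describe the region in which all receivers decode all messages. The main step shows that a binding constraint on the joint decoding of two interferers can be broken, however small the powers are.

The construction uses the sparse superposition codes of Joseph and Barron \cite{JB}. Two users select columns from the same dictionary and scale them to arrive with equal amplitudes at one receiver. That receiver can remove the columns without learning who sent which, and so saves one bit per section. The intended receivers see unequal amplitudes and can tell the users apart. With suitable parameters, the saving is of larger order than all losses due to the finite block length. Common codebooks are familiar from unsourced random access \cite{Pol,FJC}, and we remove residual errors by the method of K\"orner and Marton \cite{KM}.

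The same construction beats Gaussian Han--Kobayashi coding in every channel where some receiver has two weak interferers with nondegenerate gains (Theorem~\ref{th:weak}). It also gives a complete classification for the symmetric channel (Theorem~\ref{th:sym}).

For two users, the second question is Costa's corner point conjecture \cite{Costa}, proved by Polyanskiy and Wu \cite{PW} and by Bustin, Poor, and Shamai \cite{BPS}. With more users, their argument shows only that the \emph{sum} of the interfering signals is decodable. We prove that at a corner point each interferer must be decodable separately (Theorem~\ref{th:corner}). Combining the two directions identifies the optimal points exactly (Theorem~\ref{th:exact}).

The paper is organized as follows. Section~II contains the model and the results we quote. Section~III develops coding with a common dictionary. Section~IV characterizes the optimality of $\sC_o$. Section~V treats rate splitting and time sharing, and Section~VI treats extreme points. Section~VII concludes the paper.

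\emph{Notations}: Logarithms are natural and $\gamma(x)=\frac12\log(1+x)$. The set of users is $E=\{1,\ldots,M\}$. We write $\overline U$ for the complement of $U$, $\bR(U)$ for $\sum_{i\in U}R_i$, and $\be_j$ for the $j$th unit vector. Differential entropy is denoted by $\hd(\cdot)$.

\section{Preliminaries}
\subsection{System Model}
The real Gaussian IC in standard form is
\begin{equation}
y_i=\sum_{j\in E}h_{ij}x_j+z_i,\qquad h_{ii}=1,
\end{equation}
where $z_i$ is white Gaussian noise of unit variance and user $j$ has average power at most $P_j>0$. Let
\[
\pi_i(U)=\sum_{j\in U}h_{ij}^2P_j .
\]
The capacity region $\sC$, defined with vanishing average error probability, is closed and convex. Its vectors supported on a set $U$ form the capacity region of the subchannel with users $U$. As usual, random codes need only meet the power constraints in expectation. A vector in $\sC$ is \emph{maximal} if no coordinate can be increased without leaving $\sC$.

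\begin{definition}
A triple $(i,j,k)$ of distinct users is \emph{regular} if $h_{ij}h_{ik}\ne0$, $h_{ij}\ne h_{ik}h_{kj}$, and $h_{ik}\ne h_{ij}h_{jk}$. The channel is \emph{generic} if all such triples are regular, all gains are nonzero, and $\pi_i(U)\ne\pi_j(U)$ whenever $|U|\ge3$ and $i,j\in U$ are distinct.
\end{definition}

For any fixed powers, the gains of nongeneric channels form a set of measure zero.

\subsection{Rate Regions}
Given $\bR$, a set $S$ is \emph{decodable} at receiver $m$ if
\begin{equation}\label{dec}
\bR(T)\le\gamma\left(\frac{\pi_m(T)}{1+\pi_m(\overline S)}\right),\quad\forall\,\varnothing\ne T\subseteq S .
\end{equation}
It is \emph{strictly decodable} if all these inequalities are strict. When $E$ is decodable at receiver $m$, we call $T$ \emph{tight} there if $\bR(T)=\gamma(\pi_m(T))$.

The region $\sC_o$ consists of the vectors for which every receiver $m$ has a decodable set containing $m$. The region $\sC_a$ consists of those for which $E$ is decodable at all receivers. The pairwise region $\sC_p$ is the set of $\bR\ge0$ with
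\begin{equation}
R_i\le\gamma(P_i),\quad R_i+R_j\le\gamma(P_i+h_{ij}^2P_j),\quad\forall\, i\ne j .
\end{equation}
If all $|h_{ij}|\ge1$, then $\sC\subseteq\sC_p$ by \cite{Sato,HK}.

We also allow rate splitting, time sharing, and power control. User $m$ then sends a sum of independent Gaussian layers indexed by a finite set $\Lambda_m$. Their powers depend on a finite time-sharing variable and have expected sum at most $P_m$. Let $\Lambda=\bigcup_m\Lambda_m$, and let $\tilde\pi_m(T)$ be the random power that receiver $m$ gets from the layers $T\subseteq\Lambda$. Receiver $m$ decodes a set $S_m\supseteq\Lambda_m$, so the layer rates satisfy
\begin{equation}\label{lay}
\mathbf r(T)\le\Ex\,\gamma\left(\frac{\tilde\pi_m(T)}{1+\tilde\pi_m(\overline{S_m})}\right),\quad\forall\,T\subseteq S_m .
\end{equation}
Let $\sG$ be the closure of the set of all resulting vectors $R_m=\mathbf r(\Lambda_m)$. For $M=2$, this construction includes the Han--Kobayashi scheme with Gaussian inputs and time sharing. We have $\sC_a\subseteq\sC_o\subseteq\sG\subseteq\sC$.

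\subsection{Known Results}
We use the following facts. In the last two, $Z\sim\mathcal N(0,I_n)$ is independent of the other vectors.

1) \emph{Worst Noise} \cite{DC}: If $X\sim\mathcal N(0,PI_n)$ is independent of $V$ and $\Ex\|V\|^2\le nN$, then $I(X;X+V)\ge n\gamma(P/N)$. Thus Gaussian codebooks attain their usual rates under noise that is i.i.d.\ across blocks.

2) \emph{Linear Hashing} \cite{KM}, \cite[Ch.~10]{EK}: Let $(U_t,V_t)$, $t\le J$, be i.i.d., where $U_t$ is a vector over $\mathbb F_3$ and $H(U_t|V_t)<\log3$. Given $V^J$ and the image of $U^J$ under a uniformly random linear map into $\mathbb F_3^J$, one can recover $U^J$ with error probability tending to zero as $J\to\infty$.

3) \emph{Concavity} \cite{GSV}: If $U$ has finite second moment, then $I_U(s)=I(U;\sqrt s\,U+Z)$ is nondecreasing and concave in $s\ge0$.

4) \emph{Continuity of Entropy}: Let $U$ and $X$ be independent, with $\Ex\|U\|^2=O(n)$ and $\Ex\|X\|^2\le nq$. If $I_X(1)\ge n\gamma(q)-o(n)$, then
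\begin{equation}\label{pw}
\hd(U+X+Z)=\hd(U+\sqrt{1+q}\,Z)+o(n).
\end{equation}
Indeed, the divergence of $X+Z$ from $\sqrt{1+q}\,Z$ is $o(n)$, so their quadratic Wasserstein distance is $o(\sqrt n)$ \cite{Tal}. Adding $U$ does not increase this distance, and entropy is $O(\sqrt n)$-Lipschitz in it for such Gaussian-smoothed vectors \cite[Props.~1 and 2]{PW}.

The next lemma is a strict form of the maximum decodable subset argument of \cite{MK}.

\begin{lemma}\label{lem:mds}
If $\bR(E)\le\gamma(\Pi)$, then each receiver $m$ has a strictly decodable, possibly empty, set $S$ with $\pi_m(\overline S)\le\Pi$. This set contains $m$ provided that
\begin{equation}\label{own}
1-e^{-2R_m}<\frac{P_m}{1+\Pi}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $V$ be a largest maximizer of $\Phi(V)=\bR(V)-\gamma(\pi_m(V))$, and let $S=\overline V$. The inequalities $\Phi(V\cup T)<\Phi(V)$ for nonempty $T\subseteq S$ say that $S$ is strictly decodable. From $\Phi(V)\ge\Phi(\varnothing)=0$ we get $\pi_m(V)\le\Pi$. If $m\in V$, then $\Phi(V)\ge\Phi(V\backslash\{m\})$ gives $1-e^{-2R_m}\ge P_m/(1+\pi_m(V))$, contrary to (\ref{own}).
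\end{IEEEproof}

\section{Coding with a Common Dictionary}
Let $b$ be a large integer. We use $L=b^3$ sections and block length $n=bL=b^4$. A dictionary $A$ consists of independent columns $A_{l,\nu}\sim\mathcal N(0,I_n)$, where $l\le L$ and $\nu\le B$. It is known to all terminals. For an $L\times B$ array $\beta$, put
\[
A\beta=L^{-1/2}\sum_{l,\nu}\beta_{l,\nu}A_{l,\nu}.
\]
A message $w\in\{1,\ldots,B\}^L$ selects one column in each section. Let $\chi(w)$ be the array with ones in the selected positions and zeros elsewhere. The codeword $A\chi(w)$ has unit expected power.

Suppose that $K$ users with independent uniform messages $W_1,\ldots,W_K$ share $A$. A receiver with gains $g=[g_1,\ldots,g_K]$ observes
\begin{equation}\label{obs}
Y=A\beta+Z,\qquad\beta=\sum_{u=1}^Kg_u\chi(W_u),
\end{equation}
where $Z\sim\mathcal N(0,NI_n)$. We always take $B=\lfloor e^{b\rho+\kappa}\rfloor$ with fixed $\rho,\kappa>0$, so that each user has rate
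\begin{equation}\label{rate}
\frac Ln\log B=\rho+\frac\kappa b-O(e^{-b\rho}).
\end{equation}
In this section, $c,c_1,c_2,\ldots$ are positive constants independent of $b$, and $b$ is sufficiently large. A \emph{collision} occurs when two users select the same column in some section. Its probability is at most $LK^2/B\le e^{-cb}$.

The first lemma shows that, if some gains coincide, $\beta$ can be decoded although the sum rate exceeds the multiple access capacity.

\begin{lemma}\label{lem:sum}
Let all $g_u$ be nonzero, let $\rho=\frac1K\gamma(\|g\|^2/N)$, and assume that
\begin{equation}\label{hyp}
|T|\rho<\gamma\Big(\sum_{u\in T}g_u^2/N\Big)
\end{equation}
for all nonempty proper subsets $T$ of $\{1,\ldots,K\}$. Let $\Gamma$ be the number of permutations of the coordinates that leave $g$ unchanged. If $\Delta=\log\Gamma-K\kappa>0$, then $\beta$ can be recovered from $(Y,A)$ with error probability at most $e^{-cb}$.
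\end{lemma}
\begin{IEEEproof}
The decoder minimizes $\|Y-A\beta'\|$ over the arrays $\beta'$ that arise without a collision. We condition on collision-free messages and relabel the columns so that user $u$ selects column $u$ in every section.

The \emph{pattern} of a candidate $\beta'$ is $\theta=(\theta_1,\ldots,\theta_L)$, where $\theta_l$ is the restriction of its $l$th row to the first $K$ columns. Each $\theta_l$ lies in the fixed finite set $\Theta=\{0,g_1,\ldots,g_K\}^K$. Let $z(\theta_l)$ be its number of zero entries, let $v(\theta_l)=\|g-\theta_l\|^2$, and let $\bar z,\bar v$ be their averages over $l$. Of the two constant patterns $\mathbf g=(g,\ldots,g)$ and $\mathbf 0$, let $\theta^*$ be one that differs from $\theta$ in fewest sections, and let $d$ be that number. The only candidate with pattern $\mathbf g$ is $\beta$.

\emph{Step 1: Union bound.} Define
\[
U_\theta=Z+L^{-1/2}\sum_{l}\sum_{u\le K}(g_u-\theta_{l,u})A_{l,u}.
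\]
Then $U_\theta\sim\mathcal N(0,(N+\bar v)I_n)$. Put
\[
\xi_\theta=-\frac n2\log\frac{\|U_\theta\|^2}{n(N+\bar v)},\qquad\zeta=\frac{\|Z\|^2}{2N}-\frac n2 .
\]
Let $\phi_t$ be the density of $\mathcal N(0,tI_n)$, and condition on the collection $\mathcal F$ consisting of $Z$ and the selected columns. The vector $Y-A\beta'$ is $U_\theta$ minus an independent white Gaussian vector, of some variance $w\ge0$. Therefore
\[
\Ex[\phi_N(Y-A\beta')|\mathcal F]=\phi_{N+w}(U_\theta)\le\Big(\frac{2\pi e\|U_\theta\|^2}{n}\Big)^{-n/2},
\]
where the last step maximizes over the variance. An error requires $\phi_N(Y-A\beta')\ge\phi_N(Z)$ for some $\beta'\ne\beta$. If $m_\theta$ candidates have pattern $\theta$, Markov's inequality gives
\begin{equation}\label{union}
\Pr(\text{error}|\mathcal F)\le\sum_{\theta\ne\mathbf g}m_\theta\,e^{-n\gamma(\bar v/N)+\xi_\theta+\zeta}.
\end{equation}

\emph{Step 2: Counting.} A row with restriction $\theta_l$ has at most $B^{z(\theta_l)}$ completions. If $\theta_l=0$, it has at most $B^K/\Gamma\le e^{b\rho K-\Delta}$ completions. Hence
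\begin{equation}\label{count}
\log m_\theta\le n\rho\bar z+K\kappa d-\Delta(L-d)1_{\{\theta^*=\mathbf 0\}}.
\end{equation}
The function $\Psi=\gamma(\bar v/N)-\rho\bar z$ is concave in the empirical distribution of $\theta_1,\ldots,\theta_L$. It vanishes at the point masses at $g$ and $0$. At any other point $\vartheta\in\Theta$ it is positive. To see this, let $T$ be the zero set of $\vartheta$. If $T\ne\varnothing$, use $v(\vartheta)\ge\sum_{T}g_u^2$ and (\ref{hyp}). If $T=\varnothing$, then $z(\vartheta)=0<v(\vartheta)$.

On the mixture of $0$ and $g$ with weights $\alpha$ and $1-\alpha$, we have $\Psi=\gamma(\alpha\|g\|^2/N)-\alpha\gamma(\|g\|^2/N)$. By strict concavity, this is at least a positive constant times $\min(\alpha,1-\alpha)$. Any distribution is such a mixture with weight $1-s$, combined with mass $s$ on the other points, and then $d/L=s+(1-s)\min(\alpha,1-\alpha)$. Concavity yields
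\begin{equation}\label{drift}
n\gamma(\bar v/N)-n\rho\bar z\ge c_1bd .
\end{equation}

\emph{Step 3: Fluctuations.} Let $d\ge1$, and let $V,V^*$ be $U_\theta,U_{\theta^*}$ scaled to unit variance per coordinate. Their coordinates are i.i.d.\ pairs with correlation $\varrho$, where $|\varrho|<1$. Since $U_\theta-U_{\theta^*}$ has variance $O(d/L)$ per coordinate, $1-\varrho^2\le c_2d/L$. For $t,\lambda>0$,
\begin{multline*}
\Ex\,e^{\lambda(\|V^*\|^2-e^t\|V\|^2)}\\
=\big[1+2\lambda(e^t-1)-4\lambda^2e^t(1-\varrho^2)\big]^{-n/2}
\end{multline*}
whenever the bracket is positive. Optimizing over $\lambda$ gives
\[
\Pr\big(\|V^*\|^2\ge e^t\|V\|^2\big)\le\Big[1+\frac{\sinh^2(t/2)}{1-\varrho^2}\Big]^{-n/2}.
\]
With $t=c_1d/L$, this shows that
\[
\Pr(\xi_\theta-\xi_{\theta^*}\ge c_1bd/2)\le e^{-c_3bd}.
\]
At most $2(L|\Theta|)^d$ patterns have a given $d$, and $\log L=o(b)$. Thus, except with probability $e^{-cb}$, we have $\xi_\theta\le\xi_{\theta^*}+c_1bd/2$ for all $\theta$.

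Next, $\xi_{\mathbf g}+\zeta=\frac n2(x-1-\log x)$ with $x=\|Z\|^2/(nN)$. By the chi-square Chernoff bound, this exceeds $c_1b/8$ with probability at most $2e^{-c_1b/8}$. Finally, $\xi_{\mathbf 0}+\zeta>\Delta L/2$ requires a normalized chi-square variable with $n$ degrees of freedom to deviate from one by order $1/b$. This has probability at most $e^{-cb^2}$.

Outside these events, (\ref{count}) and (\ref{drift}) bound each term of (\ref{union}) by $e^{-c_1bd/4}$, with an extra factor $e^{-\Delta L/2}$ when $\theta^*=\mathbf 0$. Terms with $\theta^*=\mathbf g$ have $d\ge1$. Summing over the patterns completes the proof.
\end{IEEEproof}

The intended receivers will have some slack, and a simple decoder is enough for them.

\begin{lemma}\label{lem:corr}
In (\ref{obs}), let $K=2$, $g_1\ne g_2$, and $\sigma^2=N+g_1^2+g_2^2$. If $\rho<g_1^2/(2\sigma^2)$, then $W_1$ can be recovered from $(Y,A)$ with error probability at most $e^{-cb}$.
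\end{lemma}
\begin{IEEEproof}
Condition on collision-free messages and let $\hat\beta_{l,\nu}=\sqrt L\langle Y,A_{l,\nu}\rangle/n$. The coordinates of $(Y,A_{l,\nu})$ are i.i.d.\ Gaussian pairs with variances $\sigma^2,1$ and covariance $\mu=\beta_{l,\nu}/\sqrt L$. The product of such a pair has moment generating function $[(1-\lambda\mu)^2-\lambda^2\sigma^2]^{-1/2}$. Taking $\lambda=\pm t/(\sigma^2\sqrt L)$, we obtain for fixed $t>0$
\[
\Pr(|\hat\beta_{l,\nu}-\beta_{l,\nu}|\ge t)\le2e^{-bt^2/(2\sigma^2)+o(1)}.
\]
Choose $0<\delta<\min(|g_1|,|g_1-g_2|)$ with $(|g_1|-\delta)^2>2\sigma^2\rho$. In each section, output the unique column with $|\hat\beta_{l,\nu}-g_1|<\delta$. An error requires a deviation of at least $\delta$ at the column of user 1, at least $|g_1-g_2|-\delta$ at that of user 2, or at least $|g_1|-\delta$ at one of the $B-2$ unused columns. The union bound over the columns and sections proves the claim.
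\end{IEEEproof}

We now superimpose this code on Gaussian codebooks.

\begin{proposition}\label{prop}
Let $(i,j,k)$ be a regular triple, and let $\bR$ be a rate vector with $R_j,R_k>0$. Suppose that:
\begin{enumerate}
\item $E$ is decodable at receiver $i$, a set $F\supseteq\{j,k\}$ is tight there, and no proper subset of $F$ containing $j$ or $k$ is tight there.
\item Every receiver $m\ne i$ has a strictly decodable set $S_m\ni m$.
\item $h_{im}^2\big(1+\pi_m(\overline{S_m})\big)<1+\pi_i(F)$ for $m=j,k$.
\end{enumerate}
Then $\bR+\eta(\be_j+\be_k)\in\sC$ for all sufficiently small $\eta>0$.
\end{proposition}
\begin{IEEEproof}
For a small $\epsilon>0$, put
\[
N=1+\pi_i(F)-2\epsilon,\qquad\rho=\tfrac12\gamma(2\epsilon/N).
\]
Every user has a Gaussian \emph{base layer}. Each user $m\in\{j,k\}$ moves power $\epsilon/h_{im}^2$ and rate $\rho$ from it into an \emph{upper layer}. Note that $2\rho=\gamma(\pi_i(F))-\gamma(\pi_i(F)-2\epsilon)$. Fix $\epsilon$ so small that the following statements hold.

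(a) Receiver $i$ can decode the base layers outside $F$ against noise of power $N+2\epsilon$. This follows by subtracting the equality for $F$ from the constraint for $F\cup T$, where $T\subseteq\overline F$.

(b) If these and the upper layers are removed, receiver $i$ can decode the base layers in $F$. Indeed, $F$ remains tight, and its other subsets are either unaffected or had slack.

(c) Each receiver $m\ne i$ can decode the base layers in $S_m$, with slack, treating everything else as noise.

(d) For $m=j,k$, the total power that then remains is $\sigma_m^2=1+\pi_m(\overline{S_m})+O(\epsilon)$. By the third hypothesis,
\[
\rho\le\frac{\epsilon}{2N}<\frac{\epsilon/h_{im}^2}{2\sigma_m^2}.
\]

We transmit two frames, each of $J$ blocks of length $n$, where $b$ is fixed and $J\to\infty$. Errors are averaged over the random codebooks. In particular, each base layer is white Gaussian noise until it is decoded.

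In the first frame, the upper layers are independent Gaussian codebooks of rate $\rho$. Receiver $i$ decodes both between stages (a) and (b), since $2\rho=\gamma(2\epsilon/N)$ and $\rho<\gamma(\epsilon/N)$. Receivers $j$ and $k$ decode their own upper layers by (d), since $\gamma(p/(\sigma^2-p))\ge p/(2\sigma^2)$. Thus $\bR$ is achieved, and the upper message of $m\in\{j,k\}$ reaches receivers $i$ and $m$.

In each block of the second frame, we draw a new dictionary with $\kappa=1/4$. User $m\in\{j,k\}$ sends the upper layer
\[
\frac{\sqrt\epsilon}{h_{im}}A\chi(W_m),
\]
with a new uniform message $W_m$. Both users regard their $J$ arrays $\chi(W_m)$ as a vector over $\mathbb F_3$ and apply the same random linear map into $\mathbb F_3^J$. They send the resulting hashes as part of their upper messages in the first frame.

Because of collisions, the upper layers have total power $2\epsilon+2\epsilon/B$ at receiver $i$. To compensate, in the second frame user $j$ lowers its base power by $2\epsilon/(Bh_{ij}^2)$ and its base rate by $\epsilon/B$. For large $b$, statements (a)--(d) remain valid by Fact~1 and $\gamma'\le1/2$.

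After stage (a), receiver $i$ sees (\ref{obs}) with $g_1=g_2=\sqrt\epsilon$ and noise variance at most $N$. It may add noise to make the variance equal to $N$. Lemma~\ref{lem:sum} applies with $\Gamma=2$, because $2\kappa<\log2$. By Fano's inequality, the entropy of $\chi(W_j)+\chi(W_k)$ given its estimate is at most
\[
\log2+e^{-cb}\,2L\log B<\log3 .
\]
The sum of the two hashes is the hash of the sum, and the entries $0,1,2$ are distinct in $\mathbb F_3$. By Fact~2, receiver $i$ recovers the sum in all $J$ blocks, removes the upper layers, and performs stage (b).

At receiver $j$, the two upper layers have amplitudes $\sqrt\epsilon/h_{ij}$ and $\sqrt\epsilon\,h_{jk}/h_{ik}$, which differ by regularity. By (d) and Lemma~\ref{lem:corr}, it estimates $W_j$ with error probability at most $e^{-cb}$ per block. It corrects the errors with the hash of user $j$, again by Fano's inequality and Fact~2. Receiver $k$ does the same.

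The hashes cost $O(1/n)=O(b^{-4})$ in rate. By (\ref{rate}), users $j$ and $k$ each gain $\kappa/(2b)-O(b^{-4})$ over the two frames, which is positive for large $b$. All other rates are unchanged.
\end{IEEEproof}

\begin{example}
Consider the three-user channel
\[
y_1=x_1+z_1,\quad y_2=x_1+x_2+z_2,\quad y_3=-x_1+x_2+x_3+z_3,
\]
with equal powers $P$. Take all rates equal to $\gamma(3P)/3$. Proposition~\ref{prop} applies with $(i,j,k)=(3,1,2)$, $F=E$, $S_1=\{1\}$, and $S_2=\{1,2\}$. Hence the sum capacity exceeds $\gamma(3P)$ for every $P>0$. This channel is a strong generalized one-sided IC in the sense of \cite{MK}, so the last theorem of that preprint does not hold as stated. Its proof uses an inclusion between multiple access regions, which does not imply that a given pair of codes is decodable.
\end{example}

\section{Optimality of Decoding or Treating as Noise}
The following theorem is our main result.

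\begin{theorem}\label{th:main}
For a generic $M$-user Gaussian IC with arbitrary positive powers, the following are equivalent:
\begin{enumerate}
\item $\sC=\sC_o$.
\item $\sC=\sC_a$.
\item $|h_{ij}|\ge1$ for all $i,j$, and $\sC_p\subseteq\sC_a$.
\end{enumerate}
When they hold, $\sC=\sC_p$.
\end{theorem}
\begin{IEEEproof}
The third condition gives $\sC\subseteq\sC_p\subseteq\sC_a\subseteq\sC_o\subseteq\sC$. Hence it implies the second, which implies the first. We assume that the third fails and show that $\sC\ne\sC_o$. It is enough to do so in a subchannel, since deleting users from (\ref{dec}) only reduces the noise.

\emph{Step 1: A weak link.} Suppose that $0<|h_{ij}|<1$, and keep only users $i$ and $j$. Let $\Pi=P_i+h_{ij}^2P_j$. By Lemma~\ref{lem:mds}, the point $R_i=\gamma(P_i)$, $R_j=\gamma(\Pi)-\gamma(P_i)$ is achievable. At points of $\sC_o$ near it, receiver $i$ cannot treat user $j$ as noise, so their sum rate is at most $\gamma(\Pi)$. Time division with power control achieves the larger sum rate $\gamma(P_i+P_j)$. By convexity, $\sC$ contains nearby points outside $\sC_o$.

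\emph{Step 2: A minimal subchannel.} Now let all $|h_{ij}|\ge1$. Call $(m,T)$ \emph{violated} if $\bR(T)>\gamma(\pi_m(T))$ for some $\bR\in\sC_p$. Choose a violated pair with $|T\cup\{m\}|$ smallest, and delete all other users. Then $|E|\ge3$, and only pairs of the forms $(m,E)$ and $(m,E\backslash\{m\})$ can be violated. Define
\begin{align*}
t_m&=\gamma(\pi_m(E))-\gamma(\pi_m(E\backslash\{m\})),\\
u_m&=\min_{l\ne m}\gamma\Big(\frac{P_m}{1+P_l}\Big).
\end{align*}
Each receiver has at least two strong interferers, so $t_m<u_m$. Also, $u_m+\gamma(P_l)\le\gamma(P_m+P_l)$ for $l\ne m$. It follows that $\mathbf t$ is an interior point of $\sC_p$, and that replacing any $R_m$ by $\max(R_m,u_m)$ keeps a point in $\sC_p$.

Apply this replacement to all coordinates of a violating point. We get $\bR'\in\sC_p$ with $R'_m>t_m$ for all $m$. If it violates $(m,E\backslash\{m\})$, then it also violates $(m,E)$. So in either case $\bR'(E)>\gamma(\pi_i(E))$, where $i$ minimizes $\pi_i(E)$. The minimizer is unique because the channel is generic. On the other hand,
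\[
\mathbf t(E)<\sum_m\gamma\Big(\frac{P_m}{1+\sum_{l<m}P_l}\Big)=\gamma\Big(\sum_mP_m\Big)\le\gamma(\pi_i(E)).
\]
Hence some $\bR^*$ strictly between $\mathbf t$ and $\bR'$ has $\bR^*(E)=\gamma(\pi_i(E))$.

The point $\bR^*$ is interior to $\sC_p$, so it strictly satisfies every constraint $(m,T)$, $T\ne\varnothing$, that is not violated. It strictly satisfies $(m,E)$ for $m\ne i$ by the choice of $i$. It strictly satisfies $(m,E\backslash\{m\})$ for all $m$ because $R_m^*>t_m$. Thus $\bR^*\in\sC_a$, and $(i,E)$ is its only tight constraint.

\emph{Step 3: Improvement.} For $m\ne i$, we have
\[
\gamma\Big(\frac{h_{im}^2P_m}{1+\pi_i(E\backslash\{m\})}\Big)<R_m^*<\gamma(P_m),
\]
and therefore $h_{im}^2<1+\pi_i(E)$. Proposition~\ref{prop} applies to any distinct $j,k\ne i$, with $F=S_m=E$. So $\bR=\bR^*+\eta(\be_j+\be_k)\in\sC$ for small $\eta>0$.

If $\bR$ were in $\sC_o$, receiver $i$ would have a decodable set $S\ni i$, giving
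\[
\bR(S)\le\gamma(\pi_i(E))-\gamma(\pi_i(\overline S)).
\]
Since $\overline S\ne E$, we also have $\bR(\overline S)\le\gamma(\pi_i(\overline S))$ for small $\eta$. Adding the two inequalities contradicts $\bR(E)>\gamma(\pi_i(E))$.
\end{IEEEproof}

\begin{example}
Let $M=3$ and let all links be strong. Write $C_i=\gamma(P_i)$, and let $C_{ij}$ be the smaller of the two bounds on $R_i+R_j$ in $\sC_p$. By linear programming duality, the largest sum rate in $\sC_p$ is the minimum of
\begin{gather*}
C_1+C_2+C_3,\quad C_{12}+C_3,\quad C_{13}+C_2,\\
C_{23}+C_1,\quad\tfrac12(C_{12}+C_{13}+C_{23}).
\end{gather*}
By Theorem~\ref{th:main} and Step~2 of its proof, a generic channel has $\sC=\sC_o$ exactly when this minimum is at most $\min_i\gamma(\pi_i(E))$.
\end{example}

The channels of \cite{CS} satisfy the third condition of the theorem. The proportionality conditions of \cite{Farsani} describe nongeneric channels, and they show that some genericity assumption is needed.

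\section{Rate Splitting and Time Sharing}
In this section, we compare $\sC$ with the larger region $\sG$. We first show that, in $\sG$, a user at its full capacity must decode all its interference.

\begin{lemma}\label{lem:face}
Let $\bR\in\sG$ and $R_i=\gamma(P_i)$. If $i\in U$ and $h_{ij}\ne0$ for all $j\in U$, then $\bR(U)\le\gamma(\pi_i(U))$.
\end{lemma}
\begin{IEEEproof}
We may delete the users outside $U$. Consider a layered scheme with $\mathbf r(\Lambda_i)=\gamma(P_i)-\delta$. Put $p=\tilde\pi_i(\Lambda_i)$, $v=\tilde\pi_i(\overline{S_i})$, and $u=\min(v,P_i)$. By (\ref{lay}) and concavity,
\begin{align*}
\gamma(P_i)-\delta&\le\Ex[\gamma(p+u)-\gamma(u)]\\
&\le\gamma(P_i)+\frac{\Ex u}{2(1+P_i)}-\frac{\gamma(P_i)}{P_i}\Ex u .
\end{align*}
Since $\gamma(P_i)/P_i>1/(2(1+P_i))$, we get $\Ex u=O(\delta)$. As $\Ex v\le\pi_i(U)$, the Cauchy--Schwarz inequality gives
\[
\Ex\sqrt v\le\sqrt{\Ex u}+\sqrt{\Ex v\,\Pr(v>P_i)}=O(\sqrt\delta).
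\]
The layers of user $j$ outside $S_i$ are decoded at receiver $j$. Their total rate is therefore at most $\Ex\gamma(v/h_{ij}^2)\le\Ex\sqrt v/|h_{ij}|$. The layers in $S_i$ have total rate at most $\gamma(\pi_i(U))$ by Jensen's inequality. So the sum rate is at most $\gamma(\pi_i(U))+O(\sqrt\delta)$, with a constant depending only on the channel. Letting $\delta\to0$ proves the lemma.
\end{IEEEproof}

\begin{theorem}\label{th:weak}
Suppose that $(i,j,k)$ is a regular triple with $|h_{ij}|<1$ and $|h_{ik}|<1$. Then, for all powers and all values of the other gains, $\sC$ contains a vector with
\[
R_i=\gamma(P_i),\qquad R_j+R_k>\gamma\Big(\frac{h_{ij}^2P_j+h_{ik}^2P_k}{1+P_i}\Big).
\]
In particular, $\sG\ne\sC$.
\end{theorem}
\begin{IEEEproof}
Silence all other users. Put $q_j=h_{ij}^2P_j$, $q_k=h_{ik}^2P_k$, $q=q_j+q_k$, and $\Pi=P_i+q$. Choose $0<t<q_k$ with $h_{ij}^2(1+\Pi)<1+\Pi-t$. We alternate between two modes. In both, user $i$ has power $P_i$ and rate $\gamma(P_i)$.

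In the first mode, users $j$ and $k$ have powers $P_j'=(q-t)/h_{ij}^2$ and $P_k'=t/h_{ik}^2$. Take $R_k$ slightly larger than $\gamma(\Pi)-\gamma(\Pi-t)$, and take $R_j$ so that the sum rate is $\gamma(\Pi)$. Then all three users are decodable at receiver $i$, and the only nonempty tight sets are $\{i\}$ and $\{i,j,k\}$. Moreover,
\[
1-e^{-2R_j}\le\frac{q-t}{1+\Pi-t}<\frac{P_j'}{1+\Pi},
\]
while $1-e^{-2R_k}$ is close to $t/(1+\Pi)<P_k'/(1+\Pi)$. Lemma~\ref{lem:mds} gives strictly decodable sets $S_j\ni j$ and $S_k\ni k$ that leave interference of power at most $\Pi$. Since the two links are weak, Proposition~\ref{prop} applies with $F=\{i,j,k\}$. It gives a sum rate above $\gamma(\Pi)$ without changing $R_i$.

In the second mode, user $j$ is silent and user $k$ has power $q/h_{ik}^2$. Lemma~\ref{lem:mds} shows that the sum rate $\gamma(\Pi)$ is achievable.

Using the first mode for a fraction $q_j/(q-t)<1$ of the time gives average powers $P_j$ and $P_k$, and a sum rate above $\gamma(\Pi)$. By Lemma~\ref{lem:face}, the resulting vector is not in $\sG$.
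\end{IEEEproof}

The symmetric channel has $h_{ij}=a$ for $i\ne j$ and $P_i=P$. It is not generic, but it can be classified completely.

\begin{theorem}\label{th:sym}
For the symmetric channel with $M\ge3$, $P>0$, and $a\notin\{0,1\}$, we have $\sG=\sC$ if and only if
\begin{equation}\label{vs}
(1+P)^M\le1+P+(M-1)a^2P .
\end{equation}
If $|a|\ge1$ and (\ref{vs}) fails, the sum capacity is strictly larger than every sum rate in $\sG$.
\end{theorem}
\begin{IEEEproof}
If $|a|<1$, then (\ref{vs}) fails and Theorem~\ref{th:weak} applies. Let $|a|\ge1$ and put $f(t)=\gamma(P+(t-1)a^2P)$, which is strictly concave. Note that $\gamma(\pi_m(T))\ge f(|T|)$ for nonempty $T$. If (\ref{vs}) holds, then $f(t)\ge t\gamma(P)$ on $[1,M]$. So $\sC_a$ contains the vector of single-user capacities, and $\sG=\sC$.

Suppose that (\ref{vs}) fails, so that $\rho=f(M)/M<f(1)$. Then $f(t)>t\rho$ for $1\le t<M$. Let every user send $\sqrt P\,A\chi(W_m)$ with one common dictionary. At each receiver, Lemma~\ref{lem:sum} applies with $K=M$, $g=\sqrt P\,[1,a,\ldots,a]$, $N=1$, $\Gamma=(M-1)!$, and $\kappa=(\log2)/(2M)$. Since $a\ne1$, a collision-free $\beta$ determines the receiver's own message. Fano's inequality gives $I(W_m;Y_m|A)\ge L\log B-O(1)$. Random coding across blocks, with $A$ as the time-sharing variable, achieves $\rho+\kappa/b-O(b^{-4})>\rho$ for every user.

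It remains to show that sum rates in $\sG$ are at most $f(M)$. Given a layered scheme, let $V\subseteq\Lambda$ be a smallest maximizer of $\mathbf r(V)-\Ex\gamma(\tilde\pi_1(V))$. For all nonempty $T\subseteq V$, we then have
\begin{equation}\label{nd}
\mathbf r(T)>\Ex\,\gamma\Big(\frac{\tilde\pi_1(T)}{1+\tilde\pi_1(V\backslash T)}\Big).
\end{equation}
Assume that $V\ne\varnothing$. Take $m=1$ if $V$ meets $\Lambda_1$, and otherwise any $m$ such that $V$ meets $\Lambda_m$. Let $T=V\cap S_m$, which is nonempty. We claim that
\[
\tilde\pi_m(T)\le\tilde\pi_1(T),\qquad\tilde\pi_m(\overline{S_m})\ge\tilde\pi_1(V\backslash T).
\]
This is clear for $m=1$. For $m\ne1$, it holds because $T$ has no layer of user 1, $|a|\ge1$, and $V\backslash T\subseteq\overline{S_m}$ has no layer of user 1 or $m$. Now (\ref{nd}) contradicts (\ref{lay}). Hence $V=\varnothing$, and $\mathbf r(\Lambda)\le\Ex\gamma(\tilde\pi_1(\Lambda))\le f(M)$.
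\end{IEEEproof}

The two excluded cases have $\sG=\sC$. For $a=0$ there is no interference, and for $a=1$ all receivers see the same multiple access channel.

\section{Extreme Points of the Capacity Region}
Proposition~\ref{prop} needs two interferers that are decoded jointly. We now show that points at which they are decoded one at a time cannot be improved.

\subsection{Successive Maximization}
Let $q_j=h_{1j}^2P_j$ and $\sigma_j^2=1+q_1+\cdots+q_j$, with $\sigma_0=1$. Define
\begin{equation}\label{succ}
R_j^\circ=\gamma(q_j/\sigma_{j-1}^2),\qquad j\in E .
\end{equation}
This is the output of the successive maximization algorithm of \cite{MK} when the first receiver is the bottleneck at every step. The case $k=2$ of the next theorem is the result of \cite{PW,BPS}.

\begin{theorem}\label{th:corner}
Let $h_{1j}\ne0$ for all $j$. If $\bR\in\sC$ and $R_j=R_j^\circ$ for all $j<k$, then $R_k\le R_k^\circ$. Consequently, whenever $\bR^\circ$ is achievable, it is the lexicographic maximum of $\sC$.
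\end{theorem}
\begin{IEEEproof}
Take a sequence of codes of length $n$ achieving $\bR$. Let $X_j$ be $h_{1j}$ times the codeword of user $j$, centered to have mean zero. Put $V_k=X_1+\cdots+X_k+Z$. Revealing other users' codewords and applying Fano's inequality, we have
\begin{align}
I(X_1;V_k)&\ge nR_1-o(n),\label{f1}\\
I_{X_k}(h_{1k}^{-2})&\ge nR_k-o(n).\label{f2}
\end{align}
We prove by induction on $k$ that the hypothesis of the theorem implies
\begin{equation}\label{ind}
\hd(V_k)-\hd(Z)\ge n(R_1+\cdots+R_k)-o(n).
\end{equation}
The left side is at most $n\gamma(\sigma_k^2-1)$, so this gives $R_k\le R_k^\circ$.

The case $k=1$ is (\ref{f1}). Let $k\ge2$. By induction, each $V_j$ with $j<k$ has maximum entropy up to $o(n)$. Fact~4 therefore lets us replace $V_j$ by $\sigma_jZ$ in the entropy of its sum with an independent vector, at a cost of $o(n)$.

\emph{Step 1: The total signal is resolved.} Let $S=X_2+\cdots+X_k$ and $\Sigma=X_1+S$. By (\ref{f1}),
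\begin{align*}
n\gamma(P_1)-o(n)&\le\hd(S+V_1)-\hd(S+Z)\\
&=n\gamma(P_1)+I_S(\sigma_1^{-2})-I_S(1)+o(n).
\end{align*}
Since $\sigma_1>1$, Fact~3 implies that
\begin{equation}\label{flat}
I_S(s)=I_S(\sigma_1^{-2})+o(n)\quad\text{for each fixed }s\ge\sigma_1^{-2}.
\end{equation}
Using $H(X_1)\le nR_1+o(n)$ and the chain rule, we obtain
\begin{align}
I_\Sigma(2)&\le H(X_1)+I_S(2)\nonumber\\
&\le I(X_1;V_k)+I_S(1)+o(n)=I_\Sigma(1)+o(n).\label{tot}
\end{align}

\emph{Step 2: Amplifying the last user.} Fix $\delta>0$, and write $Z=Z'+Z''$ with independent parts of variance $1/2$. By data processing,
\begin{align*}
\hd(V_k+\delta X_k)-\hd(Z)&\le I(\Sigma,X_k;\Sigma+Z',\delta X_k+Z'')\\
&\le I_\Sigma(2)+n\gamma(2\delta^2q_k).
\end{align*}
Together with (\ref{tot}), this gives
\[
\hd((1+\delta)X_k+V_{k-1})-\hd(X_k+V_{k-1})\le n\delta^2q_k+o(n).
\]
Replace $V_{k-1}$ by $\sigma_{k-1}Z$ in both terms. With $s=\sigma_{k-1}^{-2}$, we get
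\[
I_{X_k}((1+\delta)^2s)-I_{X_k}(s)\le n\delta^2q_k+o(n).
\]
Thus a change of order $\delta$ in the signal-to-noise ratio has an effect of order only $\delta^2$. Fix $s'>\max(s,h_{1k}^{-2})$. For small $\delta$, concavity gives
\[
I_{X_k}(s')-I_{X_k}(s)\le\frac{s'-s}{2\delta s}\big(n\delta^2q_k+o(n)\big).
\]
Letting $n\to\infty$ and then $\delta\to0$, we see that the left side is $o(n)$. By (\ref{f2}), $I_{X_k}(s)\ge nR_k-o(n)$. Finally,
\[
\hd(V_k)=\hd(\sigma_{k-1}Z)+I_{X_k}(s)+o(n),
\]
which proves (\ref{ind}).
\end{IEEEproof}

\begin{example}
In the symmetric channel with $0<|a|\le1$, the vector $\bR^\circ$ is achievable. Receiver $k$ decodes users $M,M-1,\ldots,k+1$ with the same signal and noise powers as receiver 1. It then decodes its own message at signal-to-noise ratio $P/(1+(k-1)a^2P)$, which is at least $q_k/\sigma_{k-1}^2$. Hence the lexicographic maximum of $\sC$ is given by $R_1=\gamma(P)$ and
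\[
R_k=\gamma\Big(\frac{a^2P}{1+P+(k-2)a^2P}\Big),\qquad k\ge2 .
\]
Relabeling the users gives all $M!$ corner points.
\end{example}

The proof also shows that the last two conditions of regularity are necessary in Theorem~\ref{th:weak}. Let $M=3$, $R_1=\gamma(P_1)$, and $h_{12}=h_{13}h_{32}\ne0$. Given $X_1$, receiver 3 observes $S/h_{13}+Z$, where $S=X_2+X_3$. The chain rule then gives $I_S(s)\ge n(R_2+R_3)-o(n)$ for large fixed $s$. By (\ref{flat}), $R_2+R_3\le\gamma((q_2+q_3)/(1+P_1))$.

\subsection{The Optimal Points of $\sG$ at Full Rate}
We call a vector \emph{successive} if it is given by (\ref{succ}) for some ordering of the users $2,\ldots,M$. The final theorem restricts only the size of the gains at the first receiver; the other gains may be weak or strong.

\begin{theorem}\label{th:exact}
Let $M\ge3$. Suppose that all triples $(1,j,k)$ are regular and that
\begin{equation}\label{row}
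h_{1m}^2\big(1+\pi_1(E)\big)<1+P_1,\qquad\forall\,m\ne1 .
\end{equation}
Then the $(M-1)!$ successive vectors belong to $\sC_o$, and a vector $\bR\in\sG$ with $R_1=\gamma(P_1)$ is maximal in $\sC$ if and only if it is successive.
\end{theorem}
\begin{IEEEproof}
Let $\Pi=\pi_1(E)$. Let $\mathcal D$ be the set of vectors with $R_1=\gamma(P_1)$ for which $E$ is decodable at receiver 1. For $\bR\in\mathcal D$ and $m\ne1$, (\ref{row}) gives
\[
1-e^{-2R_m}\le2R_m\le\frac{h_{1m}^2P_m}{1+P_1}<\frac{P_m}{1+\Pi}.
\]
By Lemma~\ref{lem:mds}, receiver $m$ has a strictly decodable set $S_m\ni m$ with $\pi_m(\overline{S_m})\le\Pi$. Hence $\mathcal D\subseteq\sC_o$. The successive vectors lie in $\mathcal D$, and they are maximal by Theorem~\ref{th:corner}.

Conversely, let $\bR\in\sG$ be maximal in $\sC$, with $R_1=\gamma(P_1)$. Lemma~\ref{lem:face} gives the constraints of $\mathcal D$ for sets containing 1, and these imply the others. So $\bR\in\mathcal D$.

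The tight sets at receiver 1 form a chain, because $\gamma(\pi_1(\cdot))$ is strictly submodular on incomparable sets. The chain contains $\{1\}$. By maximality, every user lies in a tight set, so the chain contains $E$ and all rates are positive.

If consecutive sets in the chain differ by one user, then $\bR$ is successive. Otherwise, some tight set $F$ contains two users $j,k$ outside its predecessor. For $m=j,k$, we have
\[
h_{1m}^2\big(1+\pi_m(\overline{S_m})\big)<1+P_1\le1+\pi_1(F).
\]
Proposition~\ref{prop} now contradicts the maximality of $\bR$.
\end{IEEEproof}

\section{Conclusion}
We characterized, for all powers and almost all gains, the Gaussian interference channels for which it is optimal to decode each interferer or treat it as noise. They are exactly the strong channels whose compound multiple access region is described by two-user bounds. The obstruction in the remaining strong channels is that two interferers can share a dictionary at any signal-to-noise ratio. The same construction improves on Gaussian Han--Kobayashi coding whenever a receiver has two weak interferers forming a regular triple. In contrast, the points obtained by successive maximization are optimal when the first receiver is the bottleneck.

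We proved that the improvements are strict, but did not estimate their size. The full capacity region outside the regime of Theorem~\ref{th:main} is not determined here, nor is the complete set of asymmetric channels for which $\sG=\sC$.

\end{document}
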